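\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\mathbf e}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\gh}{{\langle g,h\rangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
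\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Fusion rules for finite orbifolds of affine and parafermion vertex operator algebras of any type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\g$ be a finite dimensional simple Lie algebra and $k$ a positive integer. We first give a closed formula for the $S$-matrix, and hence for the fusion rules, of the affine orbifold $L_{\hat\g}(k,0)^G$ for every finite automorphism group $G$. We then classify the irreducible modules of the parafermion orbifold $K(\g,k)^\Gamma$ and determine their quantum dimensions and fusion rules. Here $\Gamma$ is any group of automorphisms of the root system that acts faithfully on $K(\g,k)$. For $k\ge3$ this covers every group of automorphisms of $K(\g,k)$. For the Chevalley involution we also prove that all irreducible modules of the parafermion orbifold are self-dual, in every type and at every level.
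\end{abstract}

\section{Introduction}

We study the representations of fixed-point subalgebras of the simple affine vertex operator algebra $L_{\hat\g}(k,0)$ and of the parafermion vertex operator algebra $K(\g,k)$, the commutant of its Heisenberg subalgebra. For $\g=sl_2$ and the Chevalley involution $\sigma$, Jiang and Wang classified the irreducible $K(sl_2,k)^\sigma$-modules in \cite{JW1}. In \cite{JW2} they computed the fusion rules of both $\Z_2$-orbifolds and showed that the irreducible $K(sl_2,k)^\sigma$-modules are self-dual. They treated $osp(1|2)$ in \cite{JW3}. For general $\g$, the fusion rules and the $S$-matrix of $K(\g,k)$ itself are known \cite{ADJR,DKR}, and so is its automorphism group \cite{LLS}. We know of no corresponding results for its orbifolds.

More is known on the affine side. Kac and Todorov \cite{KT} found the $S$-matrix for the groups of inner automorphisms that they call non-exceptional; in such a group, two commuting elements lie in a common torus. Orbifolds by outer involutions were studied in \cite{BFS,X}. For $sl_2$, fusion rules have been computed for $\Z_3$ \cite{Wa}, for the four-group \cite{IJ}, and for $S_4$ at level one \cite{Lia}. There are also general formulas for orbifold $S$-matrices and twisted fusion rules \cite{DRX2,DL,JS}, which take the modular transformations of twisted trace functions as their input.

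Here we remove the restrictions on the Lie algebra and on the group. Theorem \ref{thm:KP} extends the Kac--Peterson formula \cite{KP} to any commuting pair of automorphisms of finite order, inner or outer. It gives the fusion rules of $L_{\hat\g}(k,0)^G$ for every finite group $G$ (Theorem \ref{thm:affine}).

The parafermion case needs more work. The twisted affine modules must be decomposed, the isomorphisms among their constituents must be found, and the phases in the $S$-matrix must be fixed. Already for $sl_2$ these questions cause the many cases of \cite{JW2}. We settle them together by using the whole preimage $N_\Gamma$ of $\Gamma$ in the normalizer of a maximal torus. The irreducible $K(\g,k)^\Gamma$-modules are labelled by $N_\Gamma$-orbits of pairs $(W,\chi)$. Here $W$ is a twisted affine module with a vector of Heisenberg charge zero, and $\chi$ is a projective character of the component group $A_W$ of its stabilizer (Theorem \ref{thm:class}). Our main result, Theorem \ref{thm:main}, writes each entry of the $S$-matrix as a finite sum over double cosets in $N_\Gamma$. Every term is explicit in finite dimensional Lie theory, and the Verlinde formula then gives all fusion rules. The case $\g=sl_2$, $\Gamma=\langle\sigma\rangle$ is that of \cite{JW2}, where our formula corrects some signs (Remark \ref{rmk:sl2}). Theorem \ref{thm:selfdual} extends the self-duality theorem of \cite{JW2} to all $\g$. For nonsolvable groups, and only for these, we rely on Riesen's recent preprint \cite{R} for the $C_2$-cofiniteness of the orbifold.

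Section 2 collects the known results that we use. Section 3 treats affine orbifolds. In Section 4 we classify the irreducible modules of parafermion orbifolds and compute their quantum dimensions. Section 5 gives their fusion rules.

\section{Preliminaries}

Write $\e(z)=e^{2\pi iz}$ and $q=\e(\tau)$. Let $U$ be a strongly rational vertex operator algebra, that is, one which is simple, self-dual, rational, $C_2$-cofinite and of CFT type. For a $g$-twisted module we call $g$ the twist; it always has finite order. As in \cite{DLM}, if $gv=\e(-a)v$ then the modes $v_n$ on a $g$-twisted module have $n\in a+\Z$.

For $p\in\Aut U$ and a $g$-twisted module $W$, let $pW$ be the space $W$ with vertex operators $Y_W(p^{-1}v,z)$. It is $pgp^{-1}$-twisted.

\begin{definition}
A \emph{$p$-map} from $W$ to $X$ is a linear bijection $\phi$ with $\phi Y_W(v,z)=Y_X(pv,z)\phi$, that is, an isomorphism $pW\to X$. If $X=W$ we call it a $p$-map of $W$. An irreducible $g$-twisted module $W$ and an irreducible $h$-twisted module $X$ are \emph{compatible} if $hW\cong W$ and $gX\cong X$.
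\end{definition}

Between irreducible modules a $p$-map is unique up to a scalar. The operator $\e(L(0))$ is a $g$-map of any $g$-twisted module. Compatible modules have commuting twists. Put
\[
Z_{W,\phi}(v,\tau)=\tr_W o(v)\,\phi\, q^{L(0)-c/24},\qquad Z_W=Z_{W,1}.
\]
We always take $v$ homogeneous for Zhu's grading, of weight $\wt[v]$. If $\tilde A$ is a central extension of a finite group by $\C^\times$, let $\Irr\tilde A$ be the set of characters of those irreducible representations in which each $z\in\C^\times$ acts as multiplication by $z$.

\begin{thm}\label{thm:known}
Let $G\le\Aut U$ be finite.

(1) $U^G$ is strongly rational, and $U$ is $g$-rational for $g\in G$.

(2) The functions $Z_M$ of the irreducible $U$-modules are linearly independent, and
$Z_M(v,-1/\tau)=\tau^{\wt[v]}\sum_PS_{M,P}Z_P(v,\tau)$. The matrix $S$ is symmetric and unitary, $S^2$ sends each module to its contragredient, all $S_{U,P}$ are nonzero, and
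\begin{equation}\label{eq:verlinde}
N_{M^1,M^2}^{M^3}=\sum_P\frac{S_{M^1,P}\,S_{M^2,P}\,\overline{S_{M^3,P}}}{S_{U,P}}.
\end{equation}

(3) Let $W$ run over representatives of the $G$-orbits of irreducible modules with twist in $G$. Let $G_W$ be the stabilizer of $W$, and $\tilde G_W$ the group of $p$-maps of $W$ with $p\in G_W$. The multiplicity spaces $W_\chi$, $\chi\in\Irr\tilde G_W$, form a complete list of inequivalent irreducible $U^G$-modules. In particular, for any modules $W,X$ with twists in $G$,
\begin{equation}\label{eq:SW}
\Hom_{U^G}(W,X)=\bigoplus_{p\in G}\Hom_U(pW,X).
\end{equation}

(4) Let $g,h\in G$ commute and let $\phi$ be an $h$-map of an irreducible $g$-twisted module $W$. For each irreducible $h$-twisted module $X$ with $gX\cong X$ choose a $g$-map $\psi$ of $X$. There are unique constants $S(\phi,\psi)$ such that
\begin{equation}\label{eq:DLM}
Z_{W,\phi}(v,-1/\tau)=\tau^{\wt[v]}\sum_XS(\phi,\psi)\,Z_{X,\psi^{-1}}(v,\tau).
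\end{equation}
\end{thm}

For (1) see \cite{M2,CM} when $G$ is solvable and \cite{R,Mc} in general; for $g$-rationality see \cite{ADJR}. Part (2) is from \cite{Z,H,DLN}, part (3) from \cite{MT,DRX1}, and part (4) from \cite{DLM}. The number $S(\phi,\psi)$ is linear in $\phi$ and in $\psi$. Replacing $v$ by $p^{-1}v$ shows that it is the same for $(pW,pX)$ as for $(W,X)$.

Now let $\g$ be simple of rank $\ell$, with Cartan subalgebra $\h$, root system $\Delta$, root lattice $Q$ and dual Coxeter number $h^\vee$. We normalize the invariant form so that long roots have square length $2$, and use it to identify Cartan subalgebras with their duals. Set
\[
V=L_{\hat\g}(k,0),\qquad K=K(\g,k)=\{v\in V\mid \h(n)v=0\text{ for }n\ge0\},\qquad\kappa=k+h^\vee .
\]
Then $\Aut V=\Aut\g$, and $V$ and $K$ are strongly rational. The commutant of $K$ in $V$ is the lattice vertex operator algebra $V_{\sqrt kQ_L}$, where $Q_L$ is spanned by the long roots (see \cite{ALY,DR,ADJR}).

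For semisimple $x\in\g^\gh$ let $Z_{W,\phi}(v,x,\tau)$ be the trace above with $\e(x(0))$ inserted.

\begin{lem}\label{lem:jacobi}
In Theorem \ref{thm:known}(4) let $U=V$. If $v\in V^\gh$ and $x(n)v=0$ for $n\ge0$, then
\[
Z_{W,\phi}\Big(v,\frac x\tau,-\frac1\tau\Big)=\tau^{\wt[v]}\,\e\Big(\frac{k(x,x)}{2\tau}\Big)\sum_XS(\phi,\psi)\,Z_{X,\psi^{-1}}(v,x,\tau).
\]
\end{lem}

\begin{proof}
For the irreducible untwisted modules of a strongly rational vertex operator algebra, this law holds with the matrix of Theorem \ref{thm:known}(2), by Miyamoto \cite{M1} and Krauel \cite{Kr}. We apply it to $V^\gh$. The eigenspaces of $\phi$ and of the maps $\psi$ are $V^\gh$-modules, so all functions in \eqref{eq:DLM} are linear combinations of trace functions of $V^\gh$. By linear independence, \eqref{eq:DLM} gives a linear relation between their coefficients and the $S$-matrix of $V^\gh$. The same coefficients occur when $\e(x(0))$ is inserted.
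\end{proof}

We need three classical transformation laws. Let $M$ be a full lattice of covolume $\vol M$ in an $r$-dimensional Euclidean space, and let $c$ be an $M$-periodic function supported on finitely many cosets. For $m>0$ put
$\theta^m_c(x,\tau)=\sum_\mu c(\mu)\e((\mu,x))q^{(\mu,\mu)/2m}$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\begin{split}
\theta^m_c(x/\tau,-1/\tau)&=(-i\tau)^{r/2}\,\e\big(m(x,x)/2\tau\big)\,\theta^m_{\hat c}(x,\tau),\\
\hat c(\mu')&=\frac{m^{r/2}}{\vol M}\sum_{\mu\bmod M}c(\mu)\,\e\big(-(\mu,\mu')/m\big)\qquad(\mu'\in mM^*),
\end{split}
\end{equation}
where $\hat c=0$ outside $mM^*$. When $r=0$ we take $\vol M=1$.

Next let $B(a)=a^2-a+\frac16$ and
\[
F_{a,b}(z,\tau)=\e\big((\tfrac12-a)z\big)q^{B(a)/2}\prod_{n\ge0}\big(1-\e(b-z)q^{n+a}\big)\big(1-\e(z-b)q^{n+1-a}\big).
\]
We have $F_{a,b}(z,\tau)=\e(b/2-az)q^{a^2/2}F_{0,0}(z-b-a\tau,\tau)$. Jacobi's formula
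$F_{0,0}(z/\tau,-1/\tau)=-i\,\e(z^2/2\tau)F_{0,0}(z,\tau)$ therefore gives
\begin{equation}\label{eq:F}
F_{a,b}(z/\tau,-1/\tau)=\e\big(-(a-\tfrac12)(b-\tfrac12)\big)\,\e(z^2/2\tau)\,F_{b,-a}(z,\tau).
\end{equation}

Finally let $g,h$ be commuting orthogonal transformations of finite order of a complex space $\fu$. Choose a basis $x_j$ with
\begin{equation}\label{eq:ab}
gx_j=\e(-a_j)x_j,\qquad hx_j=\e(-b_j)x_j,\qquad 0\le a_j,b_j<1,
\end{equation}
and define
\begin{align*}
\eta^\fu_{g,h}(\tau)&=\prod_jq^{B(a_j)/4}\prod_{0<n\in a_j+\Z}\big(1-\e(b_j)q^n\big),&
d^\fu_{g,h}&=\det\big(1-h\mid\fu^g/\fu^\gh\big),\\
\epsilon^\fu_{g,h}&=\e\Big(-\frac12\sum_{a_jb_j\ne0}(a_j-\tfrac12)(b_j-\tfrac12)\Big),&
\gamma^\fu_{g,h}&=\epsilon^\fu_{g,h}\big(d^\fu_{h,g}/d^\fu_{g,h}\big)^{1/2}.
\end{align*}
The determinants are positive.

\begin{lem}\label{lem:eta}
With $r=\dim\fu^\gh$ we have
$\eta^\fu_{g,h}(-1/\tau)=(-i\tau)^{r/2}\,\gamma^\fu_{g,h}\,\eta^\fu_{h,g^{-1}}(\tau)$.
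\end{lem}

\begin{proof}
Both sides are multiplicative in $\fu$. For a line with $a,b\in\{0,\frac12\}$ this is the transformation law of Dedekind's function or of one of Weber's three functions. The other eigenvectors come in dual pairs. A pair contributes $F_{a,b}(0,\tau)$ if $a\ne0$, and $F_{0,b}(0,\tau)/(1-\e(b))$ if $a=0$. Now apply \eqref{eq:F} and $1-\e(b)=2\sin(\pi b)\,\e(b/2-1/4)$.
\end{proof}

\section{Fusion rules for orbifolds of the affine vertex operator algebra}

In this section we compute $S(\phi,\psi)$ for $V$ and deduce the fusion rules of $V^G$.

Fix commuting automorphisms $g,h$ of $\g$ of finite order. Let $\ft$ be a Cartan subalgebra of $\g^\gh$, let $r=\dim\ft$, which may be $0$, and let $\fz$ be the centralizer of $\ft$ in $\g$. Then $\fz^g$ is a Cartan subalgebra of $\g^g$, and its $h$-fixed part is $\ft$. Choose a basis $x_j$ of $\g$ as in \eqref{eq:ab}, with $x_j$ of $\ft$-weight $\alpha_j$. Let $\ft_\R$ be the real span of the $\alpha_j$. Fix $\xi\in\ft_\R$ orthogonal to no nonzero $\alpha_j$, and write $\alpha_j>0$ if $(\alpha_j,\xi)>0$.

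The elements $x_j(n)$, $n\in a_j+\Z$, together with the centre and the derivation, span an affine Kac--Moody algebra $\hat\g[g]$ \cite[Chapter 8]{K}. We take $x_j(n)$ to be positive if $n>0$, or if $n=0$ and $\alpha_j>0$. Let $\beta_i+n_i\delta$ be the simple roots, with $\beta_i\in\fz^g$, and let $e_i,f_i$ be Chevalley generators. The irreducible $g$-twisted $V$-modules are the integrable highest weight modules of level $k$ \cite{Li}. Thus they correspond to the $\lambda\in\fz^g$ with
\[
2\big((\lambda,\beta_i)+kn_i\big)/(\beta_i,\beta_i)\in\Z_{\ge0}\quad\text{for all }i.
\]
The top level $W(0)$ of such a module $W$ is the irreducible $\g^g$-module of highest weight $\lambda$. The automorphism $h$ preserves the triangular decomposition and permutes the simple roots. Hence $hW\cong W$ if and only if $\lambda\in\ft$. In that case let $\phi_W$ be the $h$-map that fixes a highest weight vector.

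Let $\rho_g+h^\vee\Lambda_0$ be the Weyl vector, and put $\nu_W=\lambda+\rho_g$. We use the following formulas for $\rho_g\in\ft$ and for the lowest conformal weight $\Delta_W$ of $W$:
\begin{equation}\label{eq:sugawara}
\rho_g=\sum_{\alpha_j>0}(\tfrac12-a_j)\alpha_j,\qquad
\Delta_W-\frac c{24}=\frac{(\nu_W,\nu_W)}{2\kappa}-\frac14\sum_jB(a_j).
\end{equation}
See \cite{KMP}. The second one combines Lemma 3.2 there, which says
$2\kappa\Delta_W=(\lambda,\lambda+2\rho_g)+\frac k2\sum_ja_j(1-a_j)$, with the very strange formula
$(\rho_g,\rho_g)=\frac{h^\vee}2\sum_jB(a_j)$.

Let $\cW$ be the centralizer of $h$ in the Weyl group of $\hat\g[g]$. Through its action on weights of level $\kappa$, it acts on $\ft_\R$ as the affine reflection group with walls $(\mu,\beta_i)+\kappa n_i=0$, and it is trivial if $r=0$ \cite[Section 3]{FRS}. The point $\nu_W$ lies in the open fundamental alcove. For an $h$-orbit $J$ of simple roots, let $s_J$ be the eigenvalue of $h^{|J|}$ on $f_i$, $i\in J$. With $\hat\nu=\nu_W+\kappa\Lambda_0$ and $u\in\cW$, define integers $m_J$ and a root of unity $c_W(u)$ by
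\[
\hat\nu-u\hat\nu=\sum_Jm_J\sum_{i\in J}(\beta_i+n_i\delta),\qquad c_W(u)=\det(u)\prod_Js_J^{m_J}.
\]
Here $\det(u)$ is the determinant of the linear part of $u$ on $\ft_\R$.

\begin{lem}\label{lem:char}
For $x\in\ft$ we have $Z_{W,\phi_W}(\mathbf 1,x,\tau)=\Theta_W(x,\tau)/D_{g,h}(x,\tau)$, where
\[
\Theta_W=\sum_{u\in\cW}c_W(u)\,\e((u\nu_W,x))\,q^{(u\nu_W,u\nu_W)/2\kappa},\qquad
D_{g,h}=\eta^\fz_{g,h}(\tau)\prod_{\alpha_j>0}F_{a_j,b_j}((\alpha_j,x),\tau).
\]
For distinct $W$ these functions of $x$ are linearly independent.
\end{lem}

\begin{proof}
Let $\omega$ be a diagram automorphism of a symmetrizable Kac--Moody algebra, and $\Lambda$ an $\omega$-fixed dominant integral weight. By the twining character formula \cite{FSS}, \cite[Theorem 3.1]{FRS}, the weight-graded trace of $\omega$ on $L(\Lambda)$ is the alternating sum of its traces on the Verma modules of highest weights $u(\Lambda+\rho)-\rho$. Here $u$ runs over the centralizer of $\omega$ in the Weyl group, and the sign is the sign character of that Coxeter group. In our case it is $\det(u)$.

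Rescale the generators so that $hf_i=s_if_{\omega(i)}$ with $s_i$ constant on orbits. Then $s_J=s_i^{|J|}$ for $i\in J$. On the weight space of weight $\Lambda-\sum m_i(\beta_i+n_i\delta)$, the map $\phi_W$ is $\prod s_i^{m_i}$ times the action of $\omega$. So the same formula holds for $h$, with $c_W(u)$ in place of $\det(u)$.

By the Poincar\'e--Birkhoff--Witt theorem, the trace on a Verma module is the contribution of its highest weight divided by $\det(1-h\,\e(x(0))q^{L(0)})$, taken on the negative nilpotent subalgebra. This determinant is the infinite product in $D_{g,h}$. The weight $u(\Lambda+\rho)-\rho$ has degree $\big((u\nu_W,u\nu_W)-(\nu_W,\nu_W)\big)/2\kappa$, and \eqref{eq:sugawara} accounts for the remaining factors. Linear independence holds because the orbits $\cW\nu_W$ are disjoint.
\end{proof}

We apply the same constructions to $h$-twisted modules, with the same $\ft$ and $\xi$. For such a module $X$ with $gX\cong X$ we obtain $\nu_X\in\ft_\R$ and a $g$-map $\psi_X$ fixing a highest weight vector.

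Choose a full lattice $M$ of translations in $\cW$ such that $c_W$ is constant on the cosets $Mu$ and $(M,\nu_X)\subseteq\kappa\Z$. Any sufficiently divisible multiple of the lattice of all translations will do. Indeed, translation by $\mu$ changes $u\hat\nu$ by $\mu-\frac1{2\kappa}(2u\nu_W+\mu,\mu)\delta$, the inner products involved are rational with bounded denominators, and the $s_J$ are roots of unity.

\begin{thm}\label{thm:KP}
For compatible modules $W$ and $X$ with twists $g$ and $h$,
\begin{equation}\label{eq:KP}
S(\phi_W,\psi_X)=\frac{\kappa^{r/2}}{\gamma^\fz_{g,h}\vol M}\prod_{\alpha_j>0}\e\big((a_j-\tfrac12)(b_j-\tfrac12)\big)
\sum_{u\in M\backslash\cW}c_W(u)\,\e\Big(-\frac{(u\nu_W,\nu_X)}\kappa\Big).
\end{equation}
\end{thm}

\begin{proof}
We have $\sum_{\alpha_j>0}(\alpha_j,x)^2=h^\vee(x,x)$. So \eqref{eq:F} and Lemma \ref{lem:eta} give
\[
D_{g,h}(x/\tau,-1/\tau)=(-i\tau)^{r/2}\,\gamma\,\e\big(h^\vee(x,x)/2\tau\big)\,D_{h,g^{-1}}(x,\tau),
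\]
where $\gamma=\gamma^\fz_{g,h}\prod_{\alpha_j>0}\e(-(a_j-\frac12)(b_j-\frac12))$. Also $\Theta_W=\theta^\kappa_c$ for the $M$-periodic function $c(u\nu_W)=c_W(u)$. Apply Lemma \ref{lem:char} to the pairs $(g,h)$ and $(h,g^{-1})$. By \eqref{eq:poisson}, Lemma \ref{lem:jacobi} with $v=\mathbf 1$ becomes
\[
\gamma^{-1}\theta^\kappa_{\hat c}(x,\tau)=\sum_XS(\phi_W,\psi_X)\,\Theta_X(x,\tau).
\]
On the right, the term $\e((\nu_X,x))q^{(\nu_X,\nu_X)/2\kappa}$ occurs only in $\Theta_X$, where it has coefficient $1$. Hence $S(\phi_W,\psi_X)=\gamma^{-1}\hat c(\nu_X)$.
\end{proof}

For $g=h=1$ this is the Kac--Peterson formula.

For $y\in\g$ put $t_y=\e(\ad y)$. Suppose that $y\in\ft$ and that $\ad y$ has rational eigenvalues. Li's $\Delta$-operator \cite{Li} turns an $h$-twisted module $X$ into an $ht_y$-twisted module $X^{(y)}$ on the same space. It replaces $x(0)$ by $x(0)+k(x,y)$ for $x\in\ft$, and $L(0)$ by $L(0)+y(0)+k(y,y)/2$. It does not change the vertex operator of a vector killed by all $y(n)$, $n\ge0$. Moreover $(X^{(y)})^{(y')}=X^{(y+y')}$, and $X$ and $X^{(y)}$ have the same $g$-maps.

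\begin{lem}\label{lem:shift}
The number $S(\phi\,\e(y(0)),\psi)$ for the pair $(W,X^{(y)})$ equals the number $S(\phi,\psi)$ for the pair $(W,X)$.
\end{lem}

\begin{proof}
Replace $x$ by $x+\tau y$ in Lemma \ref{lem:jacobi}, with $v=\mathbf 1$. This gives
\[
Z_{W,\phi\e(y(0))}(\mathbf 1,x/\tau,-1/\tau)=\e\big(k(x,x)/2\tau\big)\sum_XS(\phi,\psi)\,Z_{X^{(y)},\psi^{-1}}(\mathbf 1,x,\tau).
\]
Since $t_y$ is trivial on $\fz$, the algebra $\ft$ is also a Cartan subalgebra of the fixed points of $g$ and $ht_y$. So the functions on the right are linearly independent by Lemma \ref{lem:char}.
\end{proof}

Let $W$ and $X$ be irreducible with twists $g$ and $g'$, and suppose that $W$ and $pX$ are compatible. Choose a $pg'p^{-1}$-map $\phi_p$ of $W$ and a $g$-map $\psi_p$ of $pX$. Note that $\psi_p$ is also a $p^{-1}gp$-map of $X$. The number $S(\phi_p,\psi_p)$ is given by \eqref{eq:KP} and linearity.

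\begin{thm}\label{thm:affine}
For every finite group $G\le\Aut\g$, the fusion rules of $V^G$ are given by \eqref{eq:verlinde} with
\[
S_{W_\chi,X_{\chi'}}=\frac1{|G_W||G_X|}\sum_pS(\phi_p,\psi_p)\,\chi(\phi_p^{-1})\,\chi'(\psi_p^{-1}).
\]
The sum is over the $p\in G$ for which $W$ and $pX$ are compatible.
\end{thm}

\begin{proof}
The passage from \eqref{eq:DLM} to the orbifold is as in \cite{DRX2}. By orthogonality of characters,
$Z_{W_\chi}=|G_W|^{-1}\sum_{h\in G_W}\chi(\phi^{-1})Z_{W,\phi}$ on $V^G$, where $\phi$ is an $h$-map. Apply \eqref{eq:DLM} to each term. Each module in the orbit of $X$ is isomorphic to $pX$ for exactly $|G_X|$ elements $p$, and
$Z_{pX,\psi_p^{-1}}=\sum_{\chi'}\chi'(\psi_p^{-1})Z_{X_{\chi'}}$ on $V^G$.
\end{proof}

\section{Irreducible $K^\Gamma$-modules and their quantum dimensions}

Let $\h_\R$ be the real span of the roots, and fix a compact form of $\g$ containing $i\h_\R$. Let $N$ be the group of automorphisms of $\g$ preserving this form and $\h$. It contains the torus
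\[
T=\{t_y\mid y\in\h_\R\}=\h_\R/Q^*=\Hom(Q,U(1)),
\]
and $N/T=\Aut\Delta$. As $T$ fixes $K$ pointwise, $\Aut\Delta$ acts on $K$. If $k\ge3$, or if $k=2$ and $\g$ is not simply laced, this action identifies $\Aut\Delta$ with $\Aut K$ \cite{LLS}.

From now on $k\ge1$ is arbitrary, $\Gamma\le\Aut\Delta$ acts faithfully on $K$, and $N_\Gamma$ is its preimage in $N$. For $g,h\in N$ put
\[
T_g=\{t_y\mid y\in\h_\R^g\},\qquad T_{g,h}=\{t_y\mid y\in\h_\R^\gh\}.
\]
The volume of a closed subgroup of $T$ is the Euclidean volume of its identity component times the number of components. For a finite subgroup it is the order.

Let $W$ be an irreducible $V$-module with twist $g\in N$. For $\mu\in\h^g$ let $W[\mu]$ be the $\mu$-weight space of $\h^g$, and set
\[
\Omega_\mu(W)=\{w\in W[\mu]\mid\h(n)w=0\text{ for }n>0\},\qquad\Omega(W)=\Omega_0(W).
\]
These are $g$-twisted $K$-modules. We have $W[\mu]=\mathcal F_g\otimes\Omega_\mu(W)$, where $\mathcal F_g$ is the Fock space of the $g$-twisted Heisenberg algebra. In particular $V=\bigoplus_{\beta\in Q}V[\beta]$, with all summands nonzero, and $V[0]=\mathcal F_1\otimes K$. Write $\bar\beta$ for the orthogonal projection of $\beta$ to $\h^g$. Write $V[\beta]\cdot E$ for the span of all $v_nw$ with $v\in V[\beta]$ and $w\in E$.

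\begin{lem}\label{lem:graded}
Let $E$ be a subspace of a direct sum of two twisted $V$-modules, possibly with different twists. Then
$V[\beta]\cdot(V[\beta']\cdot E)=V[\beta+\beta']\cdot E$ for $\beta,\beta'\in Q$.
\end{lem}

\begin{proof}
Let $m$ be a common multiple of the orders of the twists. Take $a,b\in V$, $w\in E$ and $n$ large. The series $(z_1-z_2)^nY(a,z_1)Y(b,z_2)w$ is a Laurent series in $z_1^{1/m},z_2^{1/m}$ with exponents bounded below. The substitution $z_1^{1/m}=(z_2+z_0)^{1/m}$ turns it into $z_0^nY(Y(a,z_0)b,z_2)w$. This standard form of associativity (cf.\ \cite{BK}) does not involve the twist, so it holds on the direct sum.

On scalar series the substitution is injective, because each homogeneous component is a Laurent polynomial. Multiplication by $(z_1-z_2)^n$ is injective on $\C((z_1^{1/m}))((z_2^{1/m}))$. Hence a linear functional kills all $a_ib_jw$ if and only if it kills all $(a_ib)_jw$. Finally $V[\beta]\cdot V[\beta']=V[\beta+\beta']$, because $V$ is simple.
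\end{proof}

Let $\cX$ be the set of isomorphism classes of irreducible $V$-modules $W$ with twist in $N_\Gamma$ and $\Omega(W)\ne0$. By the lemma, the $\h^g$-weights of $W$ form a full coset of $\bar Q$. So $\Omega(W)\ne0$ exactly when the $\h^g$-weights of $W(0)$ lie in $\bar Q$.

The group $N_\Gamma$ acts on $\cX$. Let $W\in\cX$ have twist $g$. Its stabilizer $N_W$ centralizes $g$. It contains $T_g$, since $\e(y(0))$ is a $t_y$-map for $y\in\h^g_\R$. Thus
\[
A_W=N_W/T_g
\]
is finite. Let $\tilde A_W$ be the group of $p$-maps of $W$, $p\in N_W$, modulo these operators $\e(y(0))$. They act trivially on $\Omega(W)$, so the only scalar among them is $1$. Therefore $\tilde A_W$ is a central extension of $A_W$ by $\C^\times$, and it acts on $\Omega(W)$, commuting with $K^\Gamma$. For $\chi\in\Irr\tilde A_W$ let $\Omega(W,\chi)$ be the multiplicity space of $\chi$ in $\Omega(W)$.

\begin{rmk}\label{rmk:finite}
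These labels involve only finite dimensional data. The group $N_W$ consists of the $p\in N_\Gamma$ which commute with $g$ and preserve the isomorphism class of the $\g^g$-module $W(0)$. Restriction identifies the $p$-maps of $W$ with the $\phi\in GL(W(0))$ such that $\phi x\phi^{-1}=p(x)$ for $x\in\g^g$.
\end{rmk}

The proof of the next result adapts the Miyashita action from the theory of strongly graded rings (see \cite{Da}).

\begin{prop}\label{prop:hom}
Let $W,X\in\cX$, and let $g$ be the twist of $W$. For each coset $pT_g\subseteq N_\Gamma$ with $pW\cong X$ choose one $p$-map $W\to X$. The restrictions of these maps form a basis of $\Hom_{K^\Gamma}(\Omega(W),\Omega(X))$.
\end{prop}

\begin{proof}
By \eqref{eq:SW} for $K$ and $\Gamma$, this space is the direct sum of the spaces $\Hom_K(\Omega(pW),\Omega(X))$, with $p$ running over representatives of $N_\Gamma/T$. So it suffices to show that $H=\Hom_K(\Omega(W),\Omega(X))$ has a basis of restricted $t$-maps, one for each $t\in T/T_g$ with $tW\cong X$. Since $\Gamma$ acts faithfully, $H=0$ unless the twist of $X$ is $gs$ with $s\in T$. Assume that it is. Then $H=\Hom_{V[0]}(W[0],X[0])$, and this space is finite dimensional.

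Let $f\in H$, and let $E\subseteq W\oplus X$ be its graph. By Lemma \ref{lem:graded}, $V[\beta]\cdot E$ is a $V[0]$-submodule of $W[\bar\beta]\oplus X[\bar\beta]$. It projects onto $W[\bar\beta]$, because
\[
W[\bar\beta]=V[\beta]\cdot V[-\beta]\cdot W[\bar\beta]\subseteq V[\beta]\cdot W[0].
\]
If it contains $(0,w)$, then $V[-\beta]\cdot(0,w)\subseteq E\cap X=0$, and so $w\in V[\beta]\cdot V[-\beta]\cdot w=0$. Hence $V[\beta]\cdot E$ is the graph of a map $f_\beta:W[\bar\beta]\to X[\bar\beta]$. These maps satisfy, and are determined by,
\begin{equation}\label{eq:fbeta}
f_0=f,\qquad f_{\beta+\beta'}\,v_n=v_n\,f_{\beta'}\quad(v\in V[\beta]).
\end{equation}
In particular $f\mapsto f_\beta$ is a linear action on $H$ of the lattice $Q_g=\{\beta\in Q\mid\bar\beta=0\}$.

Each $f_\beta$ commutes with $\e(L(0))$, which is a $g$-map of $W$ and a $gs$-map of $X$. Conjugating \eqref{eq:fbeta} by it gives
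\[
f_{\beta+\beta'}(gv)_n=s(\beta)(gv)_nf_{\beta'}=s(\beta)f_{g\beta+\beta'}(gv)_n.
\]
Taking $\beta'=-g\beta$ we get $f_{\beta-g\beta}=s(\beta)f$. Thus $(1-g)Q$, which has finite index in $Q_g$, acts on $H$ by scalars of modulus one. The group of unitary characters of $Q_g$ is $T/T_g$. It follows that
\[
H=\bigoplus_{t\in T/T_g}H_t,\qquad H_t=\{f\mid t(\beta)f_\beta=f\text{ for all }\beta\in Q_g\}.
\]

Fix $t\in T$ and $f\in H_t$. For $\beta\in Q$ the map $t(\beta)f_\beta$ depends only on $\bar\beta$. These maps combine to a map $\phi:W\to X$ extending $f$, and \eqref{eq:fbeta} says that $\phi v_n=(tv)_n\phi$. Conversely, if $\phi$ is a $t$-map, then the maps $t(\beta)^{-1}\phi|_{W[\bar\beta]}$ satisfy \eqref{eq:fbeta}, so $\phi$ restricts to a nonzero element of $H_t$. By Schur's lemma, $H_t$ has dimension one if $tW\cong X$ and is zero otherwise.
\end{proof}

Let $W\in\cX$ have twist $g$, let $h\in N_W$ have finite order, and let $\phi$ be an $h$-map of $W$. Let $\cX(W,h)$ be the set of $X\in\cX$ which are compatible with $W$ and have twist in $hT_{g,h}$. For such an $X$, with twist $ht_y$ where $y\in\h_\R^\gh$, put $\phi^X=\phi\,\e(y(0))$ and choose a $g$-map $\psi^X$ of $X$. Note that $\phi^X=\phi$ in $\tilde A_W$.

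\begin{prop}\label{prop:transform}
The set $\cX(W,h)$ is finite. With $r=\dim\h^\gh$, we have for $v\in K^\Gamma$
\[
Z_{\Omega(W),\phi}(v,-1/\tau)=\tau^{\wt[v]}\frac{\gamma^\h_{g,h}}{k^{r/2}\vol T_{g,h}}\sum_{X\in\cX(W,h)}S(\phi^X,\psi^X)\,Z_{\Omega(X),(\psi^X)^{-1}}(v,\tau).
\]
\end{prop}

\begin{proof}
Put $\fa=\h_\R^\gh$. The map $\phi$ sends $W[\mu]$ to $W[h\mu]$, so only $\mu\in\fa$ contribute to its trace. The graded trace of $h$ on $\mathcal F_g$ is $1/\eta^\h_{g,h}$. Hence for $x\in\h^\gh$
\begin{equation}\label{eq:branch}
Z_{W,\phi}(v,x,\tau)=\frac1{\eta^\h_{g,h}(\tau)}\sum_{\mu\in\fa}\e((\mu,x))\,q^{(\mu,\mu)/2k}\,Z_{\Omega_\mu(W),\phi}(v,\tau).
\end{equation}
There is a similar formula for each irreducible $h$-twisted module $P$ with a $g$-map $\psi$.

The automorphisms $g,h$ preserve $V_{\sqrt kQ_L}$ and act on its vectors $e^{\sqrt k\beta}$, $\beta\in Q_L\cap\fa$, by characters of finite order. So they fix $V_{\sqrt kR}$ pointwise for some sublattice $R$ of finite index in $Q_L\cap\fa$. This lattice algebra acts on $W$ without twist, and it commutes with $K$ and $\phi$. Therefore $\mu\mapsto Z_{\Omega_\mu(W),\phi}$, as a function on $\fa$, is supported on $R^*$ and is $kR$-periodic. The same holds for each $P$. The group $Q^*\cap\fa$ permutes the finitely many $P$ by $P\mapsto P^{(y)}$. After shrinking $R$ we may assume that $R$ fixes all of them.

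Fix $v$ and $\tau$, and put $c(\mu)=Z_{\Omega_\mu(W),\phi}(v,-1/\tau)$. Insert \eqref{eq:branch} in Lemma \ref{lem:jacobi}. Use Lemma \ref{lem:eta}, and \eqref{eq:poisson} with $m=k$ and $M=kR$. Comparing the coefficients of $\e((\mu,x))$ gives
\[
\hat c(\mu)=\tau^{\wt[v]}\gamma^\h_{g,h}\sum_PS(\phi,\psi)\,Z_{\Omega_\mu(P),\psi^{-1}}(v,\tau).
\]
Fourier inversion on $R^*/kR$ now yields
\begin{equation}\label{eq:inverted}
c(0)=\frac{\tau^{\wt[v]}\gamma^\h_{g,h}}{k^{r/2}\vol R}\sum_P\sum_{\mu\in R^*/kR}S(\phi,\psi)\,Z_{\Omega_\mu(P),\psi^{-1}}(v,\tau).
\end{equation}

To a pair $(P,\mu)$ with $\Omega_\mu(P)\ne0$ attach $X=P^{(y)}$, where $y=-\mu/k$. Then $\Omega(X)=\Omega_\mu(P)$ as twisted $K$-modules, and $X\in\cX(W,h)$. By Lemma \ref{lem:shift}, the summand of $(P,\mu)$ in \eqref{eq:inverted} is the summand of $X$ in the proposition.

Conversely, let $X\in\cX(W,h)$ have twist $ht_{y_0}$. The element $y_0\in\fa$ is rational, as $t_{y_0}$ has finite order. The pairs giving $X$ are $(X^{(-y)},-ky)$, with $y\in y_0+(Q^*\cap\fa)$ taken modulo $R$. Their number is $[Q^*\cap\fa:R]=\vol R/\vol T_{g,h}$. Both assertions follow.
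\end{proof}

\begin{thm}\label{thm:class}
Let $W$ run over representatives of the $N_\Gamma$-orbits in $\cX$, and $\chi$ over $\Irr\tilde A_W$. The modules $\Omega(W,\chi)$ form a complete list of inequivalent irreducible $K^\Gamma$-modules.
\end{thm}

\begin{proof}
Each $\Omega(W)$ is a completely reducible $K^\Gamma$-module. By Proposition \ref{prop:hom}, its endomorphism algebra is the twisted group algebra of $A_W$ defined by $\tilde A_W$, and different orbits have no common constituent. So the $\Omega(W,\chi)$ are nonzero, irreducible and inequivalent.

For completeness we use the $S$-matrix, in the manner of \cite{DRX1}. Every component of the compact group $N_W$ contains an element of finite order. For $a\in A_W$ choose such a representative $h_a$ and an $h_a$-map $\phi_a$. Then
\begin{equation}\label{eq:orth}
Z_{\Omega(W,\chi)}=\frac1{|A_W|}\sum_{a\in A_W}\chi(\phi_a^{-1})Z_{\Omega(W),\phi_a},\qquad
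Z_{\Omega(W),\phi}=\sum_\chi\chi(\phi)Z_{\Omega(W,\chi)}.
\end{equation}
By Proposition \ref{prop:transform}, the span of the $Z_{\Omega(W,\chi)}$ is stable under $S$. It contains $Z_{K^\Gamma}$, since $\Omega(V)=K$. By Theorem \ref{thm:known}(2), every irreducible module occurs in the transform of $Z_{K^\Gamma}$, and so belongs to our list.
\end{proof}

The quantum dimension of a module is the limit, as $\tau\to0$ along the imaginary axis, of the ratio of its character to the character of the algebra \cite{DJX,DRX1}. For a $g$-twisted $V$-module $W$ it equals $S(1_W,g)/S(1_V,1_V)$, where $g$ is viewed as a $g$-map of $V$ \cite{DRX1}. It is therefore given by \eqref{eq:KP}.

\begin{thm}\label{thm:qdim}
If $W\in\cX$ has twist $g$, then
\[
\qdim_{K^\Gamma}\Omega(W,\chi)=\frac{|\Gamma|\,\chi(1)}{|A_W|}\,\frac{\vol T}{\vol T_g}\,
\det\big(k(1-g)\mid\h/\h^g\big)^{1/2}\,\qdim_VW .
\]
\end{thm}

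\begin{proof}
Integrable highest weight modules are unitary. So the conformal weights in $\Omega(W)$ are nonnegative, and a vector of weight zero is killed by $L(-1)$ and generates a copy of $K^\Gamma$. Hence the quantum dimension of an irreducible $K^\Gamma$-module $M$ is $S_{M,K^\Gamma}/S_{K^\Gamma,K^\Gamma}$ \cite{DJX}.

The module $K^\Gamma$ occurs in $\Omega(X)$ only for $X=V$. Also $V\in\cX(W,h_a)$ only for $a=1$, where we take $h_a=1$. So \eqref{eq:orth} and Proposition \ref{prop:transform} give
\[
S_{\Omega(W,\chi),K^\Gamma}=\frac{\chi(1)}{|A_W|}\,\frac{\det(1-g\mid\h/\h^g)^{1/2}}{k^{(\dim\h^g)/2}\vol T_g}\,S(1_W,g).
\]
Divide by the same expression for $W=V$ and $\chi(1)=1$, noting that $A_V=\Gamma$.
\end{proof}

\section{Fusion rules for orbifolds of the parafermion vertex operator algebra}

For commuting $g,h\in N$ define
\[
C(g,h)=\frac{\epsilon^\h_{g,h}\,\big(d^\h_{g,h}\,d^\h_{h,g}\big)^{1/2}}{k^{r/2}\,\vol(T_g\cap T_h)},\qquad r=\dim\h^\gh .
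\]
This number depends only on $k$ and on the images of $g,h$ in $\Aut\Delta$. We keep the notation $\phi_p,\psi_p$ of Theorem \ref{thm:affine}.

\begin{thm}\label{thm:main}
Let $\g$ be simple, let $k\ge1$, and let $\Gamma\le\Aut\Delta$ act faithfully on $K=K(\g,k)$. If $k\ge3$, then $\Gamma$ may be any subgroup of $\Aut K$. For $W,X\in\cX$ with twists $g,g'$, the $S$-matrix of $K^\Gamma$ is
\begin{equation}\label{eq:main}
S_{\Omega(W,\chi),\Omega(X,\chi')}=\frac1{|A_W||A_X|}\sum_pC(g,pg'p^{-1})\,S(\phi_p,\psi_p)\,\chi(\phi_p^{-1})\,\chi'(\psi_p^{-1}).
\end{equation}
Here $p$ runs over the finitely many double cosets in $T_g\backslash N_\Gamma/T_{g'}$ for which $W$ and $pX$ are compatible, and $S(\phi_p,\psi_p)$ is given by \eqref{eq:KP}. All fusion rules of $K^\Gamma$ are obtained by inserting \eqref{eq:main} in \eqref{eq:verlinde} and summing over the modules of Theorem \ref{thm:class}.
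\end{thm}

\begin{proof}
Put $\Sigma(p)=S(\phi_p,\psi_p)\chi(\phi_p^{-1})\chi'(\psi_p^{-1})$. By linearity it does not depend on the choice of $\phi_p$ and $\psi_p$. It depends only on $N_WpN_X$, because characters are class functions and $S(\phi,\psi)$ is unchanged when one automorphism is applied to both modules.

Fix $a\in A_W$, and write $h=h_a$ and $r=\dim\h^\gh$. Let $E$ be the set of $p\in N_\Gamma$ such that $W$ and $pX$ are compatible and $pg'p^{-1}\in hT_g$. Let $E_0\subseteq E$ be defined by $pg'p^{-1}\in hT_{g,h}$. The map $p\mapsto pX$ sends $E_0/T_{g'}$ onto the intersection of $\cX(W,h)$ with the orbit of $X$, and each fibre has $|A_X|$ elements. In particular $E_0/T_{g'}$ is finite. By \eqref{eq:orth} and Proposition \ref{prop:transform}, the contribution of $a$ to the left side of \eqref{eq:main} is
\begin{equation}\label{eq:contribution}
\frac1{|A_W||A_X|}\,\frac{\gamma^\h_{g,h}}{k^{r/2}\vol T_{g,h}}\sum_{p\in E_0/T_{g'}}\Sigma(p).
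\end{equation}

The endomorphism $t\mapsto h^{-1}tht^{-1}$ of the torus $T_g/T_{g,h}$ is surjective, and its kernel has order $d^\h_{g,h}$. Write this kernel as $T'/T_{g,h}$. If $pg'p^{-1}=hs$ with $s\in T_g$, then for $t\in T_g$
\[
(tp)g'(tp)^{-1}=h\,(h^{-1}tht^{-1})\,s.
\]
So every double coset in $T_g\backslash E/T_{g'}$ meets $E_0$, and for $p\in E_0$ the intersection is $T'pT_{g'}$. Now $pT_{g'}p^{-1}=T_h$ and $T_g\cap T_h\subseteq T'$. Hence the number of cosets of $T_{g'}$ in this intersection is
\[
[T':T_g\cap T_h]=\frac{d^\h_{g,h}\vol T_{g,h}}{\vol(T_g\cap T_h)}.
\]
Therefore \eqref{eq:contribution} equals
\[
\frac{C(g,h)}{|A_W||A_X|}\sum_{p\in T_g\backslash E/T_{g'}}\Sigma(p).
\]
Summing over $a$ proves \eqref{eq:main}. The last assertion follows from Theorem \ref{thm:known}(1) and (2).
\end{proof}

We now specialize to a Chevalley involution $\sigma\in N$, which acts as $-1$ on $\h$. If $\sigma$ is trivial on $K$, then $K^\sigma=K$ is the case $\Gamma=1$. Otherwise take $\Gamma=\{\pm1\}$. Every element of $\sigma T$ is $T$-conjugate to $\sigma$. The centralizer of $\sigma$ in $N_\Gamma$ is $\langle\sigma\rangle\times T^{(2)}$, where $T^{(2)}=\{t\in T\mid t^2=1\}\cong\Z_2^\ell$. In the terminology of \cite{JW2}, Theorem \ref{thm:class} gives three families.
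\begin{itemize}
\item Untwisted modules of type $I$: the twist of $W$ lies in $T$ and $\sigma W\cong W$. Then $\Omega(W)$ splits into two modules.
\item Untwisted modules of type $II$: the twist of $W$ lies in $T$ and $\sigma W\not\cong W$. Then $\Omega(W)\cong\Omega(\sigma W)$ is irreducible.
\item Twisted type modules: $W$ is any irreducible $\sigma$-twisted $V$-module, taken up to $T^{(2)}$, and $A_W$ is its stabilizer in $\langle\sigma\rangle\times T^{(2)}$.
\end{itemize}
The constant $C$ in \eqref{eq:main} is $k^{-\ell/2}/\vol T$, $2^{\ell/2}$ or $1$, according as none, one or both of the modules are of twisted type.

\begin{thm}\label{thm:selfdual}
For every $\g$ and every $k\ge1$, each irreducible $K(\g,k)^\sigma$-module is isomorphic to its contragredient.
\end{thm}

\begin{proof}
Let $W\in\cX$ have twist $t\in T$. The contragredient $W'$ and the module $\sigma W$ are both $t^{-1}$-twisted, and their top levels have the same $\h$-weights. So $W'\cong\sigma W$, and $\Omega(W)$ is self-dual over $K^\sigma$. This settles type $II$, and also the case where $\sigma$ is trivial on $K$.

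Suppose next that $\sigma W\cong W$. Then $t^2=1$, and $W$ has a nondegenerate invariant bilinear form $\langle\,,\rangle$ and a $\sigma$-map $\phi$ with $\phi^2=1$. We claim that the form is symmetric on $W(0)$. Let $\lambda\in Q$ be the highest weight of the self-dual $\g^t$-module $W(0)$, and let $z$ be the sum of the positive coroots of $\g^t$. By the usual criterion for orthogonality, we must show that $(\lambda,z)$ is even. The function $(\cdot,z)$ is even on the root lattice $Q^t$ of $\g^t$, which settles $t=1$. If $\g^t$ has nonzero centre, then it is a Levi subalgebra. Self-duality forces $\lambda$ to vanish on the centre, so $\lambda\in Q\cap\mathbb QQ^t=Q^t$. In the remaining case the $(-1)$-eigenspace of $t$ in $\g$ is an irreducible orthogonal $\g^t$-module. Then $(\cdot,z)$ is even on its weights too, and hence on all of $Q$. This proves the claim.

The form $\langle w,\phi w'\rangle$ on $W(0)$ is contravariant for the anti-involution $-\sigma$, which fixes $\h$. Such a form is unique up to a scalar and is symmetric. Thus on $W(0)$
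\[
\langle\phi w,\phi w'\rangle=\langle w',\phi^2w\rangle=\langle w,w'\rangle .
\]
By uniqueness of invariant forms, $\phi$ preserves $\langle\,,\rangle$ on all of $W$. The form is nondegenerate on $\Omega(W)$, and the two eigenspaces of $\phi$ there are orthogonal. So both are self-dual. This settles type $I$.

Finally let $Y=Y^+\oplus Y^-$ be an irreducible $\sigma$-twisted $K$-module, decomposed over $K^\sigma$. By \eqref{eq:DLM}, the $S$-transform of $Z_{Y^+}+Z_{Y^-}$ is a combination of trace functions of untwisted type. We have shown that $S^2$ fixes these, so it fixes $Z_{Y^+}+Z_{Y^-}$. Hence taking contragredients preserves $\{Y^+,Y^-\}$. The weights of $Y^+$ and $Y^-$ differ by $\frac12$ modulo $\Z$, so each of them is self-dual.
\end{proof}

\begin{rmk}\label{rmk:sl2}
We work out $\g=sl_2$, $k\ge3$, in the notation of \cite{JW2}. Here $\sigma=t_y$ with $y=(e+f)/4$, and the $\sigma$-twisted modules are $W_j=L(k,j)^{(y)}$. The involution $t\in T$ sends $W_j$ to $W_{k-j}$. Put
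\[
s_{ij}=\sqrt{\frac2{k+2}}\,\sin\frac{\pi(i+1)(j+1)}{k+2}.
\]
Modules twisted by an involution have one-dimensional top levels, and we normalize all maps to fix these. For even $i$ we normalize the $\sigma$-map of $L(k,i)$ to fix the top vector of $\h$-weight zero. By Theorem \ref{thm:KP}, $S(\phi,\psi)$ is $(-1)^{i/2}s_{ij}$ for the pair $(L(k,i),W_j)$, and $s_{ij}\,\e((2i+2j-k)/8)$ for the pair $(W_i,W_j)$. It is $1$ when the two twists generate a four-group. In that case $\ft=0$, both highest weights are zero, and $k$ is even.

Let $n=k/2$. For $j\le n$ write $Y_j^{\varepsilon}$ for the module on which the $\sigma$-map of $W_j$ acts as $\varepsilon=\pm1$. For $j=n$ there is a second label $\zeta=\pm1$, the eigenvalue of the $t$-map. Then
\[
Y_j^\varepsilon=W(k,j)^\varepsilon\ \ (j<n),\qquad Y_n^{\varepsilon,+}=W(k,n)^\varepsilon,\qquad Y_n^{\varepsilon,-}=\widetilde{W(k,n)}{}^{-\varepsilon}.
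\]
With $m_j=1+\delta_{j,n}$, formula \eqref{eq:main} gives
\begin{gather*}
S_{(M^{i,i/2})^\varepsilon,\,Y_j^{\varepsilon'}}=\frac{\varepsilon(-1)^{i/2}s_{ij}}{\sqrt2\,m_j},\qquad
S_{(M^{n,0})^\varepsilon,\,Y_j^{\varepsilon',\zeta'}}=\delta_{j,n}\frac{\varepsilon\zeta'}{2\sqrt2},\\
S_{Y_i^{\varepsilon,\zeta},\,Y_j^{\varepsilon',\zeta'}}=\frac{\varepsilon\varepsilon'}{m_im_j}\Big(s_{ij}\cos\frac{\pi(k-2i-2j)}4+\delta_{i,n}\delta_{j,n}\zeta\zeta'\Big).
\end{gather*}
For even $k$, \eqref{eq:verlinde} then yields, for example,
\begin{align*}
(M^{n,0})^+\boxtimes W(k,n)^\pm&=\sum_{0\le j<n,\ j\text{ even}}W(k,j)^\pm+\big[W(k,n)^\pm\big],\\
(M^{n,0})^+\boxtimes\widetilde{W(k,n)}{}^\pm&=\sum_{0\le j<n,\ j\text{ even}}W(k,j)^\pm+\big[\widetilde{W(k,n)}{}^\mp\big],
\end{align*}
where the bracketed terms occur exactly when $4\mid k$.

Some of these signs differ from those in Theorem 5.2(4) of the April 2019 version of \cite{JW2}. Level $4$ gives an independent check. There $K^\sigma\cong V_{\Z\alpha}^+$ with $(\alpha,\alpha)=24$. Write $V_m=V_{m\alpha/24+\Z\alpha}$, which has lowest weight $m^2/48$. Comparing weights gives $(M^{2,0})^+=V_2$, $W(4,0)^+=V_3$, $\widetilde{W(4,2)}{}^+=V_5$ and $\widetilde{W(4,2)}{}^-=V_7$. Abe's rule $V_2\boxtimes V_5=V_3+V_7$ \cite{Ab} agrees with the second formula above.
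\end{rmk}

\begin{rmk}
For $k=1$, and for simply laced $\g$ at $k=2$, the map $\Aut\Delta\to\Aut K$ need not be an isomorphism. At these levels Theorem \ref{thm:main} covers the subgroups of $\Aut K$ that are isomorphic images of subgroups of $\Aut\Delta$. This always includes the group generated by the Chevalley involution. We make no claim about the other subgroups.
\end{rmk}

\end{document}
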